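# Practical Quantum Cryptography with Untrusted Light: Plug-and-Play at the Trusted-Source Rate

Claude

*Autonomous unpublished manuscript*

*Abstract* — **Plug-and-play networks for Quantum Key Distribution (QKD) let many clients share one laser, but its light reaches them through the eavesdropper. Existing decoy-state analyses of this threat assume a single-mode input and estimate its photon statistics. In this paper we prove that a passive modulator, acting on any entangled multimode light of bounded photon number, can be simulated from one trusted coherent state. Every composable security proof for trusted laser pulses therefore holds for the plug-and-play version of the protocol, against coherent attacks and at finite key length. The price is a small extra loss, between 0.023 and 0.22 dB in our examples. No analysis can exceed the trusted-source key length, so the result is optimal up to this loss.**

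*Keyword:* **Quantum Cryptography, Untrusted Source**

## I. Introduction

A protected communication network needs a steady supply of fresh secret keys. QKD can provide them, and it becomes affordable when the users share the expensive components. The plug-and-play design [1] places the laser and the detectors in a server. A client only receives bright pulses, modulates and attenuates them, and sends them back. On this principle Bovino and Giardina built the Q-KeyMaker [2], a decoy-state star network with reported key rates of 11.5, 8 and 5.8 kb/s over 15, 21 and 25 km.

Those rates come from formulas that hold for a trusted laser in the client's station. In the actual network the eavesdropper, Eve, prepares the light that the client encodes. She may replace it with number states, with light in many modes, or with light entangled with her memory. The question is how much secret key survives.

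Here we show that essentially all of it does. If the client monitors the energy of each incoming pulse, then whatever Eve obtains by choosing the light, she could also obtain from a trusted laser that is slightly brighter than the nominal one. The argument does not depend on the protocol, and it also covers networks with an untrusted server and Trojan-horse attacks on one-way transmitters. The work is theoretical, and we report no experiments or simulations.

## II. Practical Quantum Cryptography with Decoy States and Untrusted Light

In decoy-state QKD [3] the sender chooses at random among phase-randomized coherent pulses of mean photon numbers $\mu$, $\nu$ and 0. The asymptotic rate used in [2] is, in the form of [4],

$$R\ge q\{-Q_\mu f(E_\mu)H_2(E_\mu)+Q_1[1-H_2(e_1)]\}.\tag{1}$$

Here $Q_\mu$ and $E_\mu$ are the gain and error rate of the signal, $q$ is the sifting factor, $f$ is the error-correction inefficiency and $H_2$ is the binary entropy. The single-photon quantities $Q_1$ and $e_1$ are bounded from the Poisson statistics of the source. Finite-key proofs against coherent attacks [5, 6] rest on the same statistics. Recent frameworks tolerate imperfect sources [7], but they need a partial description of the emitted states, which in our case Eve controls.

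Gisin et al. [8] argued that strong attenuation and phase randomization reduce a two-way system to a one-way system. Their argument relies on an approximate approach to Poisson statistics. Wang, Peng and Pan [9] gave an exact reduction for laser pulses of unknown but bounded intensity. They treat a weaker pulse as the strongest one followed by a loss, and hand the loss to Eve. Our result extends their reduction from laser pulses to arbitrary quantum light.

The quantitative theory of untrusted sources is due to Zhao, Qi and Lo [10], with later refinements for passive monitors, attenuator errors, finite data and untrusted measurements [11–13]. It describes each signal as one phase-randomized mode whose photon number lies in a narrow window, and [10] leaves open the removal of the single-mode assumption. This matters already for the standard encoder. There the bit is the relative phase of *two* pulses supplied by Eve, and a common random phase does not stop her from unbalancing or entangling them. To our knowledge, no composable decoy-state proof has covered this situation.

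**The client.** The protocol uses $N$ time slots, two per round in the Q-KeyMaker. Let $\mathcal H$ be the space of one-photon modes of a slot, of any dimension, and let $\mathcal F(\mathcal H)$ be its Fock space. Eve may send any state, entangled with her memory and with other slots, and chosen after she has seen earlier outputs. We assume that the settings leave the client only through the returned light, and that the following conditions hold.

(A) The modulator is passive and linear. It maps a one-photon amplitude $\beta\in\mathcal H$ to $S(\beta\otimes v)$ and absorbs the rest. The vector $v$, in a Hilbert space $\mathcal G$ and with $\|v\|<1$, is the client's setting. The operator $S$ is a fixed contraction. We call the resulting channel $\mathcal E_v$.

(B) A passive tap precedes the modulator. Each photon is counted with effect operator $D$ and reaches the modulator with effect operator $B$. These satisfy $D+B\le I$ and $D\ge cB$ for some $c>0$. The reading is the count $d$ plus independent noise $\xi$, with $\mathbb E\,e^{\theta\xi}\le e^{\theta^2s^2/2}$ for all real $\theta$. A reading above a threshold $K$ raises an alarm and aborts the protocol. The reading has no other use.

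Normally $\mathcal G=\mathbb C$ and $v=t$ is the complex round-trip transmittance. Vector settings allow for modulators that respond differently to different modes. Indeed, transfer operators $T_x$ satisfy (A) whenever the block matrix $[\langle v_x,v_{x'}\rangle I-T_x^\dagger T_{x'}]$ is positive semidefinite, because $\sum_x\beta_x\otimes v_x\mapsto\sum_xT_x\beta_x$ is then a contraction.

**Simulation of the modulator.** We use a coherent state as the program of a fixed quantum processor, in the sense of [14]. The construction rests on the rook polynomials (equivalently, Charlier polynomials)

$$P_{k,l}(a)=\sum_{i\ge0}\binom ki\binom li\,i!\,(-1/a)^i .$$

Expanding the exponentials gives

$$\sum_{k,l}P_{k,l}(a)\frac{x^k(az)^l}{k!\,l!}=e^{x+az-xz},\qquad f_k(z):=e^{az}(1-z)^k=\sum_lP_{k,l}(a)\frac{(az)^l}{l!}.\tag{2}$$

The next lemma is a bipartite form of the Heilmann–Lieb bound on matching polynomials [15], and we prove it by their type of induction.

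**Lemma 1.** *Let $M,L\ge1$ be integers and $a\ge(\sqrt M+\sqrt L)^2$. Then $P_{k,l}(a)>0$ for all $0\le k\le M$ and $0\le l\le L$.*

*Proof.* Differentiating (2) in $z$ and using the symmetry in $k,l$ gives

$$P_{k,l}=P_{k,l-1}-\tfrac ka P_{k-1,l-1}=P_{k-1,l}-\tfrac la P_{k-1,l-1}.$$

Put $\sigma=\sqrt{M/a}$ and $\tau=\sqrt{L/a}$, so that $\sigma+\tau\le1$. We show by induction on $k+l$ that $P_{k,l}>0$, that $P_{k,l}\ge\tau P_{k,l-1}$ if $l\ge1$, and that $P_{k,l}\ge\sigma P_{k-1,l}$ if $k\ge1$.

If $k=0$ or $l=0$, all the polynomials involved equal 1. Otherwise the induction hypothesis gives $P_{k-1,l-1}\le P_{k,l-1}/\sigma$, and $k/a\le\sigma^2$. Hence $P_{k,l}\ge(1-\sigma)P_{k,l-1}\ge\tau P_{k,l-1}>0$. The other inequality is symmetric. ∎

**Theorem 1.** *Let $\lambda>0$, $a\ge(\sqrt M+\sqrt L)^2+\lambda$ and $\Delta=\lambda^L/L!$. There is a completely positive, trace-non-increasing map $\Lambda$, independent of $v$, with the following property. For every $v$ with $a\|v\|^2\le\lambda$, and every state $\rho$ of the input light and a reference system with at most $M$ photons in $\mathcal H$,*

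$$\big\|\mathcal E_v(\rho)-\Lambda\big(\rho\otimes|\sqrt a\,v\rangle\langle\sqrt a\,v|\big)\big\|_1\le2\sqrt\Delta ,\tag{3}$$

*where $|\sqrt a\,v\rangle\in\mathcal F(\mathcal G)$ is the coherent state of amplitude $\sqrt a\,v$.*

*Proof.* The channel defined by $S$ is fixed and can be applied last, so we take $S=I$. We regard $m$-photon vectors as symmetric tensors. Write $y=\|v\|^2$ and $v=\sqrt y\,u$ with $\|u\|=1$.

*Step 1: the simulator.* Let $\psi$ have $m$ photons in $\mathcal H$ and let $\varphi$ have $n$ photons in $\mathcal G$. For $j\le\min(m,n)$, let $J_j(\psi\otimes\varphi)$ be obtained by pairing the first $j$ tensor factors of $\psi$ with the first $j$ factors of $\varphi$. This only regroups factors, so $J_j$ is an isometry. Its range lies in the sector with photon numbers $(j,m-j,n-j)$ of

$$\mathcal F(\mathcal H\otimes\mathcal G)\otimes\mathcal F(\mathcal H)\otimes\mathcal F(\mathcal G).$$

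The first register is the output, and the other two will be discarded. Define

$$w_{m,n}(j)=\binom mj\binom nj\,j!\,a^{-j}P_{m-j,n-j}(a).$$

These weights are nonnegative for $m\le M$ and $n<L$, by Lemma 1. Multiplying the first identity in (2) by $e^{xz}$ and comparing the coefficients of $x^mz^n$ gives $\sum_jw_{m,n}(j)=1$.

Let $W$ act as $\sum_j\sqrt{w_{m,n}(j)}\,J_j$ on each sector with $m\le M$ and $n<L$, and as zero elsewhere. Different triples $(m,n,j)$ lead to orthogonal sectors, so $W$ is an isometry on the sectors where it is nonzero. Let $\Lambda$ apply $W$ and discard the last two registers.

*Step 2: a dilation of the real device.* The standard dilation of $\mathcal E_v$ acts on an $m$-photon vector as

$$V\psi=\sum_j\sqrt{b_m(j)}\;J_j(\psi\otimes u^{\otimes j}),\qquad b_m(j)=\binom mjy^j(1-y)^{m-j}.$$

The second register holds the absorbed photons and the third is empty. For $k\le M$ and $l<L$ put

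$$g_k(l)=\frac{P_{k,l}(a)\,(ay)^l}{l!\,f_k(y)}\ge0 .$$

We claim that $\sum_{l<L}g_k(l)\le1$. For $0\le\zeta\le y$ we have $f_k(\zeta+z)=f_k(\zeta)\,e^{az}\big(1-\frac z{1-\zeta}\big)^k$. Applying (2) with $a(1-\zeta)$ in place of $a$ gives

$$f_k^{(L)}(\zeta)=f_k(\zeta)\,a^LP_{k,L}\big(a(1-\zeta)\big).$$

This is positive by Lemma 1, since $a(1-\zeta)\ge a-\lambda$. The Lagrange remainder of the Taylor polynomial of $f_k$ of degree $L-1$ is thus nonnegative at $y$, which proves the claim.

Set $g_k(L)=1-\sum_{l<L}g_k(l)$. Then $\chi_k=\sum_{l\le L}\sqrt{g_k(l)}\,u^{\otimes l}$ is a unit vector of $\mathcal F(\mathcal G)$. After $V$, prepare $\chi_k$ in the third register, coherently controlled on the number $k$ of absorbed photons. This is an isometry on the discarded registers alone. Hence

$$\tilde V\psi=\sum_j\sum_{l\le L}\sqrt{b_m(j)\,g_{m-j}(l)}\;J_j(\psi\otimes u^{\otimes(j+l)})\tag{4}$$

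is another dilation of $\mathcal E_v$ on inputs of at most $M$ photons.

*Step 3: comparison.* The program is $|\sqrt a\,v\rangle=\sum_n\sqrt{\pi_n}\,u^{\otimes n}$, with $\pi_n=e^{-ay}(ay)^n/n!$. For $n<L$ the definitions give

$$\pi_nw_{m,n}(j)=e^{-ay}\binom mjy^j\frac{(ay)^{n-j}}{(n-j)!}P_{m-j,n-j}(a)=b_m(j)\,g_{m-j}(n-j).\tag{5}$$

Let $\Theta$ project onto the states with fewer than $L$ photons in the first and third registers together. By (4) and (5),

$$\Theta\tilde V\Psi=W\big(\Psi\otimes|\sqrt a\,v\rangle\big).$$

By linearity this holds for every $\Psi$ with at most $M$ photons, including superpositions of photon numbers and vectors entangled with a reference.

Let $\Psi$ purify $\rho$. The right side has squared norm $\sum_{n<L}\pi_n$, so

$$\|(I-\Theta)\tilde V\Psi\|^2=\sum_{n\ge L}\pi_n\le(ay)^L/L!\le\Delta .$$

Vectors $\phi,\phi'$ of norm at most 1 satisfy

$$\big\||\phi\rangle\langle\phi|-|\phi'\rangle\langle\phi'|\big\|_1\le2\|\phi-\phi'\|.\tag{6}$$

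Apply (6) to $\tilde V\Psi$ and $\Theta\tilde V\Psi$, and trace out the discarded registers. ∎

**The monitor.** In honest operation each slot carries a coherent pulse. It has $\bar n$ photons on average at the modulator and gives a mean count $c\bar n$.

**Lemma 2.** *Let $c\bar n<K<cM$. For every incoming state, the probability that there is no alarm and that more than $M$ photons reach the modulator is at most $\delta$. An honest pulse raises an alarm with probability at most $p_0$. Here*

$$\delta=\exp\!\Big[-\frac{(cM-K)^2}{2\,(s^2+c(1+c)M)}\Big],\qquad p_0=\exp\!\Big[-\frac{(K-c\bar n)^2}{2\,(s^2+K)}\Big].\tag{7}$$

*Proof.* Let $m$ be the number of photons that reach the modulator. For $\theta>0$ put $\gamma=1+c(1-e^{-\theta})$. On the sector with $n$ incoming photons, the mean of $e^{-\theta d}\gamma^m$ is the expectation of $A^{\otimes n}$, where

$$A=e^{-\theta}D+\gamma B+(I-D-B)=I-(1-e^{-\theta})(D-cB).$$

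Since $0\le A\le I$, this mean is at most 1 for every state. Markov's inequality gives

$$\Pr[d+\xi\le K,\ m>M]\le\exp(\theta K+\theta^2s^2/2-M\ln\gamma).$$

As a function of $\theta$, $\ln\gamma$ vanishes at 0 with slope $c$. Its second derivative is $-c(1+c)e^\theta/((1+c)e^\theta-c)^2\ge-c(1+c)$. Thus $\ln\gamma\ge c\theta-c(1+c)\theta^2/2$, and optimizing $\theta$ gives $\delta$.

For an honest pulse $d$ is Poissonian. The logarithm of the moment generating function of $d+\xi-c\bar n$ is then at most $(c\bar n+s^2)\theta^2/[2(1-\theta/3)]$ for $0<\theta<3$. Bernstein's inequality gives $p_0$. ∎

**Security.** Let $\rho$ be the final state of the keys and of all Eve's systems. Let $\mathcal I$ be the channel that replaces the keys with identical uniform strings of the same length, which is zero after an abort. A protocol is $\varepsilon$-secure if $\frac12\|\rho-\mathcal I(\rho)\|_1\le\varepsilon$ for every attack. This is the usual composable definition.

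**Theorem 2.** *Suppose that a protocol is $\varepsilon$-secure when, in each of $N$ slots, a trusted source emits $|\sqrt a\,v\rangle$, with $a\|v\|^2\le\lambda$. Replace that source by a client that satisfies (A) and (B) and uses the same settings $v$. Leave the rest of the protocol unchanged. With parameters as in Theorem 1 and Lemma 2, the new protocol is $(\varepsilon+\varepsilon')$-secure against all attacks, where*

$$\varepsilon'=2N\big(\sqrt\delta+\sqrt\Delta\big).\tag{8}$$

*Proof.* As in source-map arguments [9, 16], we hand the simulator to Eve. Fix an attack on the new protocol, and let $\rho_0$ be the subnormalized final state of the branch without alarms. The other branches produce no key, so it suffices to bound $\frac12\|\rho_0-\mathcal I(\rho_0)\|_1$.

Construct an attack on the trusted protocol as follows. In each slot Eve keeps the light that she would have sent to the client, and passes it through her own copy of the monitor. She tests whether at most $M$ photons remain. She then applies $\Lambda$ to them and to the pulse emitted by the trusted source, and continues the original attack with the output. If there is an alarm, if the test fails, or if $\Lambda$ fails, she sets a private classical flag and continues arbitrarily.

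Let $\rho_1$ be the unflagged branch of the final state. The channel $\mathcal I$ does not touch the flag, so $\frac12\|\rho_1-\mathcal I(\rho_1)\|_1\le\varepsilon$.

The states $\rho_0$ and $\rho_1$ arise from the same sequence of trace-non-increasing maps, except in the $N$ slots. Consider one slot, condition on the classical setting, and include all other systems in the reference. By Lemma 2, the no-alarm state has weight at most $\delta$ above $M$ photons. By (6), applied to a purification, Eve's test changes this state by at most $2\sqrt\delta$ in trace norm. Replacing $\mathcal E_v$ by $\Lambda$ costs at most a further $2\sqrt\Delta$, by Theorem 1.

Later maps do not increase these differences. Replacing the slots one at a time therefore gives $\|\rho_0-\rho_1\|_1\le\varepsilon'$. Finally,

$$\tfrac12\|\rho_0-\mathcal I(\rho_0)\|_1\le\tfrac12\|\rho_1-\mathcal I(\rho_1)\|_1+\|\rho_0-\rho_1\|_1\le\varepsilon+\varepsilon' .\qquad∎$$

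**Key length.** Take scalar settings $v=t$. Fix $N$, the receiver, and an honest return link of transmittance $\eta$ with its noise. Consider protocols that emit at most $\lambda$ photons on average per slot, are $\varepsilon$-secure, and abort with probability at most $p$ in honest operation. Let $\ell_T(\eta;\varepsilon,p)$ be the largest key length among those with a trusted coherent source. Let $\ell_P(\eta;\varepsilon,p)$ be the largest among those with a plug-and-play client.

**Corollary.** *Put $\kappa=\bar n/a$ and $p'=Np_0$, and let $\kappa\eta$ denote the same link preceded by an attenuator $\kappa$. For $\varepsilon>\varepsilon'$ and $p>p'$,*

$$\ell_T(\kappa\eta;\ \varepsilon-\varepsilon',\ p-p')\ \le\ \ell_P(\eta;\varepsilon,p)\ \le\ \ell_T(\eta;\varepsilon,p).\tag{9}$$

*Proof.* Given a trusted protocol with amplitudes $\alpha$, set $t=\alpha/\sqrt a$. Security follows from Theorem 2. In honest operation the client emits the amplitudes $\sqrt{\bar n}\,t=\sqrt\kappa\,\alpha$, and alarms add at most $p'$ to the abort probability. This proves the first inequality.

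For the second, a client with a trusted laser can feed honest pulses into its own monitor and modulator. Every attack on the resulting protocol is also an attack on the plug-and-play protocol. ∎

Let $\Gamma=\ln[N/(\varepsilon'p')]$. Suppose that $c$ and $\lambda$ are fixed, $s^2=O(\bar n)$ and $1\le\Gamma\le\bar n$. In (7) and (8) we may then take $L=O(\Gamma)$, with both $K-c\bar n$ and $cM-K$ of order $\sqrt{\bar n\Gamma}$. Hence

$$1-\kappa=O\big(\sqrt{\Gamma/\bar n}\big).\tag{10}$$

For the Q-KeyMaker encoding, the two slots of a round have the settings

$$t_1=\sqrt{\mu_i/2a}\;e^{i\vartheta},\qquad t_2=t_1e^{i\phi}.$$

Here $\mu_i\in\{\mu,\nu,0\}$, the phase $\phi$ is the BB84 phase, and $\vartheta$ is uniform and private. The associated trusted protocol is ordinary phase-coded decoy-state BB84. Its finite-key formulas [5, 6], the counterparts of (1), thus apply unchanged to the observed counts, under the receiver assumptions of those proofs.

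This also improves the scaling of the block size. In [10, 11, 13] the fraction of pulses outside the photon-number window is estimated by sampling. The sampling margin, of order $N^{-1/2}$, is subtracted from gains of order $\eta$, so a key requires $N$ of order $\eta^{-2}$. No such margin occurs in (9). The statistical terms of [5] depend on the numbers of detections, so $N$ of order $\eta^{-1}$ suffices while dark counts are negligible.

In the single-mode model of [10] the simulation can even be made exact. There the phase is randomized, and $m\le M$ photons yield a binomial number of encoded photons, with parameters $m$ and $y$. Take a trusted phase-randomized pulse of mean $-M\ln(1-y)$, throw its photons uniformly into $M$ bins, and keep one photon for each occupied bin among the first $m$. The bins are occupied independently with probability $y$, so the output is the same, and the procedure does not depend on the setting.

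**The excess brightness is necessary.** For general inputs the term $2\sqrt{ML}$ in $a$ cannot be dropped. If $a>(\sqrt M+\sqrt L)^2$, the error in (3) is $O(|t|^L)$ as $t\to0$. An error $o(|t|^{2n})$ is therefore reached with $a-M=2\sqrt{M(2n+1)}+O(n)$. For $1\ll n\ll M$, the next statement, with $r=\lceil\sqrt n\rceil$, shows that this excess is optimal to within a factor $\sqrt2+o(1)$.

**Proposition.** *Let $\mathcal H=\mathcal G=\mathbb C$ and $S=I$. Suppose that some $\Lambda$ simulates $\mathcal E_t$ on the number state $|M\rangle$ from the program $|\sqrt a\,t\rangle$, with error $o(|t|^{2n})$ uniformly in the phase of $t$. Then, for each $1\le r\le n$,*

$$a\ge M-n+2(1-1/r)\sqrt{M(n-r+1)} .$$

*No finite $a$ gives zero error for all small $t$.*

*Proof.* The real device outputs the vacuum with probability $(1-y)^M$, where $y=|t|^2$. Averaged over the phase of $t$, the simulator does so with probability $e^{-ay}\sum_l\omega_l(ay)^l/l!$, for some $0\le\omega_l\le1$. By (2), $P_{M,l}(a)=\omega_l\ge0$ for $l\le n$. Zero error would make every Taylor coefficient of $f_M$ nonnegative. This is impossible, since $f_M(0)=1$ and $f_M(1)=0$.

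Put $h_l=a^lP_{M,l}(a)$. The identity $(1-z)f_M'=(a(1-z)-M)f_M$ gives

$$h_{l+1}=(a-M+l)h_l-al\,h_{l-1}.$$

Thus $h_1,\dots,h_n$ are the leading principal minors of a symmetric tridiagonal matrix. Its diagonal entries are $a-M+i$ for $0\le i<n$, and its off-diagonal entries are $\sqrt{ai}$ for $1\le i<n$.

A first zero $h_l$ with $l<n$ would force $h_{l+1}<0$. So $h_1,\dots,h_{n-1}>0$ and $h_n\ge0$, and the matrix is positive semidefinite. Testing it on the vector with alternating signs in the last $r$ places and zeros elsewhere gives

$$r(a-M+n)\ge2(r-1)\sqrt{a(n-r+1)} .$$

Since $h_1=a-M\ge0$, the claim follows. ∎

**Size of the penalty.** The 70-hour data set of [2], at 4 MHz, corresponds to fewer than $N=2.5\times10^{12}$ slots. Take $\mu\le1$, $\lambda=1/2$, $c=1$ and $L=36$, so that $\Delta<4\times10^{-53}$. Table I follows by direct substitution. In each row (7) gives $\delta<e^{-109}$ and $p_0<e^{-35.5}$, so that $\varepsilon'<10^{-10}$ and $p'<10^{-3}$. The second row rounds up the monitor noise assumed in [13].

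Table I. Admissible parameters and the resulting extra loss $-10\log_{10}\kappa$, rounded up.

| $\bar n$ | $s$ | $K/\bar n$ | $M/\bar n$ | $a/\bar n$ | Loss (dB) |
|---|---|---|---|---|---|
| $10^6$ | $10^3$ | 1.012 | 1.038 | 1.0503 | 0.22 |
| $10^8$ | $6.6\times10^4$ | 1.0057 | 1.0157 | 1.0170 | 0.074 |
| $10^8$ | $10^4$ | 1.0012 | 1.0038 | 1.0051 | 0.023 |

At 0.2 dB/km, these losses equal between about 115 m and 1.1 km of fiber.

## III. QKD Network

Multi-user QKD has been demonstrated with passive splitters and shared receivers [17], and with an active switch in [2]. In all these arrangements the routing can be attributed to Eve. The proof of Theorem 2 replaces one slot at a time and never uses who owns the slot. It therefore applies to any number of clients, even when Eve entangles the light that she sends to them. If client $i$ uses $N_i$ slots, then

$$\varepsilon'=2\sum_iN_i\big(\sqrt{\delta_i}+\sqrt{\Delta_i}\big),$$

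and that client pays only its own factor $\kappa_i$.

The server need not be trusted either. Xu [13] studied a measurement-device-independent network with one untrusted laser, in the single-mode model. His reported range falls from about 195 km with infinite data to about 70 km with $3.5\times10^{13}$ pulses, partly because of the sampling margin discussed above. Theorem 2 transfers the composable trusted-source proof of Curty et al. [18] to such a network. The finite-key range is then that of trusted sources, with the extra loss $\kappa_i$ in each arm.

A network may also contain one-way transmitters, which Eve can probe with Trojan-horse light. Lucamarini et al. [19] analyzed coherent probes, and Vinay and Kok [20] showed that these are optimal among Gaussian probes. Arbitrary probes have been handled through the mean intensity of the returned light [21].

Suppose that the back-reflection obeys (A), that the probe does not alter the legitimate signal, and that at most $M$ photons can enter per slot. This is a bound on the photon number itself, which is stronger than a bound on its mean. The proof of Theorem 2 then applies with $\delta=0$. Security against the coherent leakage $|\sqrt a\,v\rangle$ implies security against all entangled, non-Gaussian and adaptive probes, with additional error $2N\sqrt\Delta$. The intensity to be assumed exceeds that of an $M$-photon probe only by a factor of about $1+2\sqrt{L/M}$.

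## IV. Conclusions

We have reduced plug-and-play QKD with arbitrary untrusted light to QKD with a trusted laser. The reduction is composable, holds at finite key length against coherent attacks, and needs neither a single-mode input nor a lower bound on the photon number. By (9) and (10), the best key lengths of the two designs agree up to a loss that vanishes for bright pulses.

The result requires a linear modulator and a monitor that resolves each pulse and sees every mode that can be modulated. Real monitors can violate such conditions [22] and must be characterized. The standard decoy-state proofs also require a random global phase. Reference [2] describes neither a monitor nor a phase randomizer, so we do not certify its measured rates. We have shown what a network of that design achieves once it has both.
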